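# Tangents to Subsolutions: A Short Proof of Strong Uniqueness

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Harvey and Lawson proved that every tangent to a subsolution of a convex O($n$)-invariant cone subequation, or of its complex or quaternionic counterpart, is a multiple of the Riesz kernel, except in the three Monge–Ampère cases. We give an elementary proof. A tangent lies below a multiple of the kernel and touches it, and comparison with a sum of two Riesz kernels forces equality. No Dirichlet problem is solved and no elliptic regularity is used. The method also proves strong uniqueness for geometric subequations with the transitivity property.

**TABLE OF CONTENTS**

1. Introduction.
2. Comparison and the Density.
3. Tangents Touch the Riesz Kernel.
4. The Strong Uniqueness Theorem.
5. Riesz Characteristic $1\le p<2$.
6. The Geometric Cases.

## 1. Introduction.

The aim of this paper is a short proof of the Strong Uniqueness Theorem of Harvey and Lawson [HL₁, Theorems 1.3 I and 13.1]. We begin with their setting.

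Let $n\ge2$, and give $\mathrm{Sym}^2(\mathbb R^n)$ the inner product $\langle A,B\rangle=\operatorname{tr}(AB)$. Write $P_W$ for the orthogonal projection onto a subspace $W$, and $P_e$ when $W$ is spanned by a unit vector $e$. Throughout, $F\subset\mathrm{Sym}^2(\mathbb R^n)$ is a non-empty closed set satisfying:

(i) (Positivity) $F+\mathcal P\subset F$, where $\mathcal P=\{A\ge0\}$.

(ii) (ST-Invariance) $gFg^{-1}=F$ for all $g$ in a group $G\subset \mathrm O(n)$ that is transitive on the unit sphere.

(iii) (Cone Property) $tF\subset F$ for $t\ge0$.

An upper semi-continuous function $u$ with values in $[-\infty,\infty)$ is **$F$-subharmonic** if $D^2_x\varphi\in F$ whenever $\varphi$ is $C^2$ and $u-\varphi$ has a finite local maximum at $x$. The **Riesz characteristic**
$$
p=\sup\{s: I-sP_e\in F\}\ \ge\ 1
$$
is independent of $e$, and is always assumed to be finite. For $q\ge1$ the **Riesz kernel** is the strictly increasing function
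$$
K_q(t)=t^{2-q}\ \ (q<2),\qquad K_2(t)=\log t,\qquad K_q(t)=-t^{2-q}\ \ (q>2).
$$
We abbreviate $K=K_p$.

Let $u\not\equiv-\infty$ be $F$-subharmonic on an open ball $B_\rho$ about $0$, and put $M(u,t)=\max_{|x|\le t}u$. The **tangential flow** is
$$
u_r(x)=\begin{cases} r^{p-2}\,u(rx) & \text{if } p>2,\\ u(rx)-M(u,r) & \text{if } p=2,\\ r^{p-2}\,\big(u(rx)-u(0)\big) & \text{if } p<2,\end{cases}
\tag{1.1}
$$
and the **density** of $u$ at $0$ is
$$
\Theta=\lim_{s<t\downarrow0}\frac{M(u,t)-M(u,s)}{K(t)-K(s)}\ \in\ [0,\infty).
\tag{1.2}
$$
Section 2 shows that both are well defined. A **tangent** to $u$ is a limit in $L^1_{\rm loc}(\mathbb R^n)$ of a sequence $u_{r_j}$ with $r_j\downarrow0$. We say that **strong uniqueness** holds for $F$ if, for every such $u$,
$$
\lim_{r\downarrow0}u_r=\Theta K(|x|)\qquad\text{in } L^1_{\rm loc}(\mathbb R^n).
\tag{1.3}
$$

**THEOREM 1.1. (Strong Uniqueness; Harvey–Lawson).** *Let $F$ be a convex orthogonally invariant cone subequation, or the complex or quaternionic counterpart of one, with finite Riesz characteristic $p$. If $F$ is not one of $\mathcal P,\mathcal P^{\mathbb C},\mathcal P^{\mathbb H}$, then strong uniqueness holds for $F$. When $p<2$, the limit (1.3) also holds locally in $C^{0,\gamma}$ for every $0\le\gamma<2-p$.*

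The counterparts are recalled in Section 4. The hypotheses are used only to find one supporting hyperplane of $F$. Call a symmetric matrix $Q\ne0$ a **normal to $F$ at $e$** if
$$
\langle Q,A\rangle\ge0\ \text{ for all } A\in F,\qquad\text{and}\qquad \langle Q,I-pP_e\rangle=0 .
\tag{1.4}
$$
The subequations of Theorem 1.1 have positive definite normals (Lemma 4.1), so the main step is the following.

**THEOREM 1.2. (A Criterion).** *If $F$ has a positive definite normal, then strong uniqueness holds for $F$.*

The proof has three steps. First, $M(u,t)$ is a convex function of $K(t)$, which gives $M(u_r,t)\to\Theta K(t)$. Second, it follows that each tangent $U$ satisfies $U\le\Theta K$, with equality somewhere. Third, if the inequality is strict at a point $y$, then comparison with $\Theta K_p(|x|)+\varepsilon K_q(|x-y|)+c$ makes it strict on the ball $|x-y|<|y|$. Since $\mathbb R^n-\{0\}$ is connected, $U=\Theta K$.

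Apart from elementary convexity and calculus, the only result we quote is the textbook compactness theorem for ordinary subharmonic functions (Theorem 3.2).

A variant of the third step treats the geometric subequations. Let $\mathbb G$ be a non-empty compact $G$-invariant set of $p$-planes, and put $F(\mathbb G)=\{A:\langle P_W,A\rangle\ge0\text{ for all }W\in\mathbb G\}$. The set $\mathbb G$ has the **transitivity property** if any two vectors lie in the first and last members of a finite chain of planes in $\mathbb G$, in which consecutive planes share a line.

**THEOREM 1.3. (The Geometric Cases; Harvey–Lawson).** *If $p\ge2$ and $\mathbb G$ has the transitivity property, then strong uniqueness holds for $F(\mathbb G)$.*

This is Theorem 1.3 III of [HL₁], which is proved in [HL₂]. Theorem 1.3 II of [HL₁] is the special case obtained from the list of transitive sets in [HL₂, Section 3]. We do not repeat that list.

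### Earlier Work

Tangents were introduced by Kiselman [K] for plurisubharmonic functions, where he showed that they need not be unique. For the complex Hessian equations see also the survey [DK].

The proof of Theorem 1.1 in [HL₁] first identifies viscosity subsolutions with distributional ones. It then computes the spherical averages of a tangent $U$ and deduces that $U$ is maximal. Solvability of the Dirichlet problem and the Krylov–Safonov estimate turn bounded maximal functions into solutions. Finally, $C^1$ regularity applied to $\max\{U,U\circ g\}$ shows that $U$ is radial. A second proof given there smooths over the group, but still needs maximality and $C^1$ regularity. None of these steps occurs below. Likewise, our proof of Theorem 1.3 needs neither the Restriction Theorem nor the Homogeneity Theorem used in [HL₂].

Several ingredients are not new, although we prove them. The convexity of the maxima, their limit under the flow, and the Hölder estimate are in [HL₁, Sections 6, 10 and 15], and for plurisubharmonic functions the first two go back at least to [K]. Lemma 4.1 is a dual form of [HL₁, Proposition 13.9]. The barrier argument is Hopf's [Ho], which Calabi [C] extended to semi-continuous functions. Propagation along the non-degenerate directions, as in Section 6, is in the spirit of Bony [B].

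Identifying a blow-up by touching it with a fundamental solution is a known method for isolated singularities of *solutions*; see Kichenassamy–Véron [KV], Labutin [L] and Armstrong–Sirakov–Smart [ASS]. Chu and McCleerey [CM] use convexity of maxima and a weak Harnack inequality for a related propagation result along submanifolds. The observation made here is that the touching method works directly for *subsolutions*. The point of contact survives the passage to an $L^1_{\rm loc}$ limit, so one never needs to know that the tangent solves an equation.

## 2. Comparison and the Density.

In this section we compare $u$ with radial functions and find the limit of the maxima of the flow. Convexity of $F$ is not needed.

Since $K_q''(t)=(1-q)K_q'(t)/t$, we have
$$
D^2_x\,K_q(|x-y|)=\frac{K_q'(|x-y|)}{|x-y|}\,\big(I-qP_\nu\big),\qquad \nu=\frac{x-y}{|x-y|}.
\tag{2.1}
$$

A **barrier** on a bounded open set $\Omega$ is a function $\varphi\in C(\overline\Omega)\cap C^2(\Omega)$ with $D^2_x\varphi\notin\operatorname{Int}F$ for all $x\in\Omega$. Because $p$ is finite, neither $0$ nor $I-pP_e$ lies in the interior of the cone $F$. Hence constants are barriers. By (2.1), so is $aK(|x|)+b$ when $a\ge0$ and $0\notin\overline\Omega$.

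**Lemma 2.1. (Comparison).** *Let $v$ be $F$-subharmonic near $\overline\Omega$, and let $\varphi$ be a barrier on $\Omega$. If $v\le\varphi$ on $\partial\Omega$, then $v\le\varphi$ on $\Omega$.*

**Proof.** Otherwise, for small $\varepsilon>0$, the function $v-\varphi+\varepsilon|x|^2$ takes its maximum over $\overline\Omega$ at a point $x\in\Omega$. Then $D^2_x\varphi-2\varepsilon I\in F$, and positivity gives $D^2_x\varphi\in\operatorname{Int}F$, a contradiction. ∎

**Lemma 2.2. (Three Spheres).** *Let $u\not\equiv-\infty$ be $F$-subharmonic on $B_\rho$. For $0<t<\rho$ the maximum $M(t)=M(u,t)$ is attained on $|x|=t$, and $M(t)=f(K(t))$ with $f$ finite, non-decreasing and convex. If $p<2$, then $u(0)=f(0+)$ is finite.*

**Proof.** Comparison with constants gives the first assertion, and $M$ is plainly non-decreasing. Comparison on an annulus shows that, for $a\ge0$,
$$
M\le aK+b\ \text{ at } s \text{ and } t\qquad\Longrightarrow\qquad M\le aK+b\ \text{ on } [s,t].
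$$
If $M(s)=-\infty$, let $a\to\infty$ with $aK(t)+b$ fixed. This gives $u=-\infty$ on $B_t$ for every $t\in(s,\rho)$, which is excluded. So $M$ is finite, and the implication says that $f$ lies below its chords.

If $p<2$, then $f$ is convex on the bounded interval $(0,K(\rho))$, so $f(0+)$ is finite. It equals $u(0)$ by upper semi-continuity. ∎

Thus (1.1) makes sense, and each $u_r$ is $F$-subharmonic on $B_{\rho/r}$ because $F$ is a cone. The limit (1.2) exists: it is the limiting slope of $f$ at the left end of its domain.

**Corollary 2.3.** *For each $t>0$,* $\ \lim_{r\downarrow0}M(u_r,t)=\Theta K(t)$.

**Proof.** Put $\sigma=K(rt)$. For $p>2$, $p=2$ and $p<2$ respectively, $M(u_r,t)$ equals
$$
\frac{f(\sigma)}{\sigma}\,K(t),\qquad f(\sigma)-f(\sigma-\log t),\qquad \frac{f(\sigma)-f(0+)}{\sigma}\,K(t).
$$
As $r\downarrow0$ we have $\sigma\to-\infty$ in the first two cases and $\sigma\to0$ in the third. In each case the slope of $f$ tends to $\Theta$. ∎

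## 3. Tangents Touch the Riesz Kernel.

We now pass to the limit. In this section $F$ is assumed to have a normal $Q$, not necessarily definite. Every convex $F$ has one, by the supporting hyperplane theorem. Since $F$ lies in the half-space $\langle Q,\cdot\,\rangle\ge0$,
$$
\langle Q,A\rangle\le0\qquad\Longrightarrow\qquad A\notin\operatorname{Int}F .
\tag{3.1}
$$

**Lemma 3.1.** *Every $F$-subharmonic function is subharmonic in the classical sense.*

**Proof.** We have $Q\ge0$ because $\mathcal P\subset F$. Average $gQg^{-1}$ over the closure of $G$. The resulting quadratic form is constant on the unit sphere, so it is a positive multiple of $I$. Hence $\operatorname{tr}A\ge0$ on $F$, and harmonic functions are barriers. Lemma 2.1 now gives the comparison property that defines classical subharmonicity. ∎

We use the following standard theorem [Hö, Theorems 4.1.8 and 4.1.9]. Part (b) is Hartogs' lemma.

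**THEOREM 3.2. (Classical).** *Let $v_j$ be subharmonic on a connected open set $X\subset\mathbb R^n$, and uniformly bounded above on each compact set.*

(a) *Unless $v_j\to-\infty$ uniformly on compact sets, a subsequence converges in $L^1_{\rm loc}(X)$. Any such limit has a unique subharmonic representative.*

(b) *If $v_j\to U$ in $L^1_{\rm loc}(X)$ with $U$ subharmonic, then for compact $C\subset X$ and continuous $\varphi$ on $C$,*
$$
\limsup_{j\to\infty}\ \max_C\,(v_j-\varphi)\ \le\ \max_C\,(U-\varphi).
$$

A tangent will always be identified with its subharmonic representative, as in [HL₁].

**Proposition 3.3.** *Every sequence $r_j\downarrow0$ has a subsequence along which $u_{r_j}$ converges in $L^1_{\rm loc}(\mathbb R^n)$. Every tangent $U$ has the following properties.*

(a) $U(x)\le\Theta K(|x|)$ *for all $x\neq0$.*

(b) *Equality holds at some point of the unit sphere.*

(c) *If $\varphi$ is a barrier on $\Omega$ and $U\le\varphi$ on $\partial\Omega$, then $U\le\varphi$ on $\Omega$.*

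**Proof.** Put $v_j=u_{r_j}$. By Corollary 2.3 these subharmonic functions are uniformly bounded above on each ball, for large $j$, and
$$
\max_{|x|=1}v_j\ \longrightarrow\ \Theta K(1).
\tag{3.2}
$$
Theorem 3.2(a), applied on larger and larger balls, gives a convergent subsequence.

Now suppose $v_j\to U$. If $\varphi$ is continuous on an open set $\Omega$, then
$$
v_j\le\varphi+o(1)\ \text{ uniformly on }\Omega\qquad\Longrightarrow\qquad U\le\varphi\ \text{ on }\Omega .
\tag{3.3}
$$
Indeed, the conclusion holds almost everywhere, and then everywhere by the sub-mean-value inequality.

By Corollary 2.3 and (3.3), $U\le\Theta K(t)$ on $B_t$. Letting $t\downarrow|x|$ proves (a).

Hartogs' lemma and (3.2) give $\max_{|x|=1}U\ge\Theta K(1)$, which proves (b).

In (c), Hartogs' lemma gives $v_j\le\varphi+o(1)$ uniformly on $\partial\Omega$. Lemma 2.1 extends this inequality to $\Omega$, and (3.3) applies. ∎

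## 4. The Strong Uniqueness Theorem.

For a tangent $U$, define the **contact set**
$$
Z=\{x\ne0: U(x)=\Theta K(|x|)\}.
$$
By Proposition 3.3(a),(b) and upper semi-continuity, $Z$ is a non-empty closed subset of $\mathbb R^n-\{0\}$. To prove (1.3) it suffices to show that $Z=\mathbb R^n-\{0\}$ for every tangent. For then every sequence $u_{r_j}$ has a subsequence converging to $\Theta K(|x|)$.

**Proof of Theorem 1.2.** Let $Q$ be a positive definite normal. Conjugating by elements of $G$ gives a normal $Q_e$ at every unit vector $e$, with the same eigenvalues as $Q$. Put $q=\operatorname{tr}Q/\lambda_{\min}(Q)\ge n$. Then for all unit vectors $e$ and $\nu$,
$$
\langle Q_e,I-pP_e\rangle=0\qquad\text{and}\qquad\langle Q_e,I-qP_\nu\rangle\le0 .
\tag{4.1}
$$

Suppose $Z\ne\mathbb R^n-\{0\}$. By connectedness $Z$ is not open, so there are points $z\in Z$ and $y\notin Z$, and a number $R$, with $|z-y|<R<|y|$. By upper semi-continuity there are $0<\eta<|z-y|$ and $\delta>0$ such that
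$$
U(x)\le\Theta K(|x|)-\delta\qquad\text{for }|x-y|\le\eta .
$$
The closure of the annulus $\Omega=\{\eta<|x-y|<R\}$ misses the origin. On it define
$$
\varphi(x)=\Theta K(|x|)-\delta\,\frac{K_q(R)-K_q(|x-y|)}{K_q(R)-K_q(\eta)} .
$$
By (2.1) and (4.1), $\langle Q_{x/|x|},D^2_x\varphi\rangle\le0$. So $\varphi$ is a barrier, by (3.1).

On the inner sphere $\varphi=\Theta K-\delta\ge U$, and on the outer sphere $\varphi=\Theta K\ge U$. Since $z\in\Omega$, Proposition 3.3(c) gives
$$
U(z)\le\varphi(z)<\Theta K(|z|).
$$
This contradicts $z\in Z$. ∎

### Finding the Normal

We treat the three families together. Let $\mathbb K=\mathbb R,\mathbb C$ or $\mathbb H$, of real dimension $d$, and write $\mathbb R^n=\mathbb K^m$. Let $J_1,\dots,J_d$ be scalar multiplication by the standard basis of $\mathbb K$. The hermitian part of $A$ is
$$
A_{\mathbb K}=\frac1d\sum_{k=1}^dJ_k^{-1}AJ_k=\sum_{i=1}^m\lambda_iP_{L_i},
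$$
where $L_1,\dots,L_m$ are orthogonal $\mathbb K$-lines.

A convex O($m$)-invariant cone subequation is determined by the set $E\subset\mathbb R^m$ of its diagonal elements. This is a closed convex cone, invariant under permutations, with $E+\mathbb R^m_+\subset E$. The subequation and its two counterparts are
$$
F=\{A:(\lambda_1,\dots,\lambda_m)\in E\},
$$
with $G=\mathrm O(m)$, $\mathrm U(m)$ or $\mathrm{Sp}(m)$. The excluded cases $\mathcal P,\mathcal P^{\mathbb C},\mathcal P^{\mathbb H}$ are those with $E=\mathbb R^m_+$.

**Lemma 4.1.** *If $p$ is finite and $E\ne\mathbb R^m_+$, then $F$ has a positive definite normal.*

**Proof.** The hypotheses force $m\ge2$. Fix a unit vector $e$ and put $L=\mathbb Ke$. The hermitian part of $I-sP_e$ is $I-\frac sdP_L$, so
$$
\xi=(1-p/d,\,1,\dots,1)\in\partial E .
$$
Some vector of $E$ has a negative first entry. Raising its other entries and rescaling gives $(-\varepsilon,1,\dots,1)\in E$ for some $\varepsilon>0$. Hence $p>d$.

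Choose $a\ne0$ with $a\cdot\lambda\ge0$ on $E$ and $a\cdot\xi=0$. Its entries are non-negative, since $\mathbb R^m_+\subset E$. After averaging over permutations of the last $m-1$ entries, we may assume $a=(\alpha,\beta,\dots,\beta)\neq0$. Then $a\cdot\xi=0$ reads
$$
(p-d)\,\alpha=d(m-1)\,\beta,
\tag{4.2}
$$
so $\alpha$ and $\beta$ are both positive.

Set $Q=\alpha P_L+\beta P_{L^\perp}>0$. By (4.2), $\langle Q,I-pP_e\rangle=0$. Now let $A\in F$, and put $t_i=|P_{L_i}e|^2$, so that $\sum t_i=1$. The vectors $J_ke$ form an orthonormal basis of $L$, so
$$
\langle P_L,A\rangle=d\,(A_{\mathbb K}e)\cdot e=d\sum_it_i\lambda_i,\qquad \operatorname{tr}A=d\sum_i\lambda_i .
$$
Therefore
$$
\langle Q,A\rangle=d\sum_it_i\Big(\alpha\lambda_i+\beta\sum_{j\ne i}\lambda_j\Big).
$$
Each bracket is the product of $a$ with a permutation of $\lambda\in E$, and so is non-negative. ∎

**Proof of Theorem 1.1.** Lemma 4.1 and Theorem 1.2 give (1.3). The statement for $p<2$ follows from (1.3) and Lemma 5.1 below. ∎

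**Remark 4.2.** In the excluded cases $p=d$, and (4.2) gives $\beta=0$. For $m\ge2$ the conclusion then fails. If $x_1$ is the first $\mathbb K$-coordinate, the function $K_d(|x_1|)$ is $F$-subharmonic and fixed by the flow, but is not radial.

## 5. Riesz Characteristic $1\le p<2$.

In this range Lemma 2.2 gives compactness in a stronger topology, with no need for a normal.

**Lemma 5.1.** *Suppose $p<2$ and fix $R>0$. As $r\downarrow0$, the functions $u_r$ are bounded in $C^{0,2-p}(\overline{B}_R)$. Hence every sequence $u_{r_j}$ with $r_j\downarrow0$ has a subsequence converging in $C^{0,\gamma}(\overline B_R)$ for all $0\le\gamma<2-p$.*

**Proof.** Take $r$ so small that $v=u_r$ is defined on $B_{5R}$, and recall that $v(0)=0$. For $y\in\overline B_R$, let $M_y(t)$ be the maximum of $v$ on $|x-y|\le t$. By Lemma 2.2, centered at $y$, the value $M_y(0)=v(y)$ is finite and $M_y$ is a convex function of $K(t)=t^{2-p}$. So for $x\in\overline B_R$ with $x\neq y$,
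$$
\frac{v(x)-v(y)}{|x-y|^{2-p}}\ \le\ \frac{M_y(3R)-M_y(2R)}{K(3R)-K(2R)}\ \le\ \frac{M(v,4R)}{K(3R)-K(2R)} .
$$
The last step uses $M_y(2R)\ge v(0)=0$. The right side is bounded as $r\downarrow0$, by Corollary 2.3. Interchanging $x$ and $y$ gives the Hölder bound, and the Arzelà–Ascoli theorem gives the rest. ∎

**Remark 5.2.** Proposition 3.3 and Lemma 5.1 also recover the existence of tangents whenever $F$ is convex or $p<2$ [HL₁, Theorem 1.1].

## 6. The Geometric Cases.

Now let $F=F(\mathbb G)$. By invariance, every unit vector $e$ lies in some $W\in\mathbb G$. It follows that $F$ has characteristic $p$ and that $P_W$ is a normal at $e$. Thus Section 3 applies. These normals are only semi-definite, so we confine the barrier to a thin neighborhood of $W$.

**Proof of Theorem 1.3.** Let $U$ be a tangent, with contact set $Z$. By the transitivity property, it is enough to show that a plane $W\in\mathbb G$ which meets $Z$ satisfies $W-\{0\}\subset Z$.

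Suppose this fails. Since $W-\{0\}$ is connected, there are $z\in W\cap Z$, $y\in W-Z$ and $R$ with $|z-y|<R<|y|$. Write $x=x'+x''$ with $x'\in W$ and $x''\perp W$. By upper semi-continuity there are $0<\eta<|z-y|$ and $\delta>0$ such that
$$
U(x)\le\Theta K(|x'|)-\delta\qquad\text{when }|x'-y|\le\eta\text{ and }|x''|\le\eta .
\tag{6.1}
$$
Let $\Omega=\{\eta<|x'-y|<R,\ |x''|<\eta\}$. On $\overline\Omega$ we have $|x'|\ge|y|-R>0$, so there is a constant $C\ge0$ with
$$
U(x)\le\Theta K(|x|)\le\Theta K(|x'|)+C|x''|^2\qquad\text{on }\overline\Omega .
\tag{6.2}
$$
Define
$$
\varphi(x)=\Theta K(|x'|)-\delta\,\frac{K(R)-K(|x'-y|)}{K(R)-K(\eta)}+\Big(C+\frac{\delta}{\eta^2}\Big)|x''|^2 .
$$
Since $K(|\cdot|)$ is harmonic on the punctured $p$-plane $W-\{0\}$, we have $\langle P_W,D^2\varphi\rangle=0$. So $\varphi$ is a barrier, by (3.1).

We have $U\le\varphi$ on $\partial\Omega$: use (6.1) where $|x'-y|=\eta$, and (6.2) where $|x'-y|=R$ or $|x''|=\eta$. Proposition 3.3(c) now gives $U(z)\le\varphi(z)<\Theta K(|z|)$, contradicting $z\in Z$. ∎
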